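# Adjustable self-loops in quantum walk search: all vertex-transitive graphs, and when the success rate tends to one

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that a self-loop of weight about $d/N$ at every vertex makes quantum walk search succeed almost surely on $d$-regular lattices with $N$ vertices. A constant success rate has been proved for regular locally arc-transitive graphs and conjectured for all vertex-transitive graphs. We prove the conjecture: on every connected vertex-transitive graph, the search succeeds with probability at least $1/4-o(1)$ within $O(\sqrt{HT})$ steps up to an arbitrarily small constant loss, where $HT$ is the classical hitting time. For degree at least three, the success rate tends to one by an explicit time of order $\sqrt{HT}$ if and only if the relaxation time is $o(HT)$. In that case $d/N$ is the only asymptotically optimal weight. On the two-dimensional lattice the search takes $(\frac12+o(1))\sqrt{\pi N\ln N}$ steps and fails with probability $O(1/\log^2N)$. In three dimensions it fails with probability $O(N^{-2/3})$. On an irregular graph with $m$ edges and large minimum degree $\delta$, the weights $d_v^2/2m$ give a quadratic speedup for all but $O(N/\delta)$ targets, and this count is of the right order.

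## 1. Introduction

A discrete-time quantum walk (DTQW) searches a graph by repeating three operations: a phase flip at the target, a coin and a shift [2, 3]. The procedure is simple, but its success rate can be low. On the two-dimensional lattice it is only of order $1/\log N$. Self-loops offer a remedy that leaves the procedure unchanged. Wong showed that one loop per vertex raises the success rate on the complete graph from $1/2$ to $1$ [4]. Loops of real weight were introduced by Wong [5] and by Wang, Zhou, Wu and Yi [1]. The model is now called the lackadaisical quantum walk.

Wang et al. set the weight of each loop to the degree centrality $d_v/(N-1)$. Their simulations gave success rates near $100\%$ on two- and three-dimensional lattices [1], and Wong observed the same in two dimensions with weight $4/N$ [6]. Rhodes and Wong then conjectured that $d/N$ is the right weight on every vertex-transitive graph, in particular that it makes the success rate at least constant [7]. The strongest general theorem we know is due to Høyer and Yu [8]: on a regular *locally arc-transitive* graph, weight $d/N$ gives a constant success rate in $O(\sqrt{HT})$ steps. These results have three limitations.

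- The proof in [8] needs automorphisms that fix the target and exchange its neighbours. This excludes many vertex-transitive graphs, including rectangular lattices with unequal sides.
- A constant success rate does not explain the rates near $100\%$. On the two-dimensional lattice, Høyer and Leahy proved a failure probability of $O(1/\log N)$, but for a different, coinless walk [9].
- For irregular graphs, good weights are known only in special cases, such as complete bipartite graphs [10].

In this paper we address all three. Theorem 1 describes the search on any graph whose target is not a cut vertex, with arbitrary weights and explicit errors. Theorem 2 proves the conjectured speedup and determines when the success rate tends to one. It holds for all walk-regular graphs, a larger class than the vertex-transitive ones. Theorem 3 treats irregular graphs. We also address a question of Rapoza and Wong on unequal weights [11].

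Other algorithms already find a single target in $O(\sqrt{HT})$ steps on any graph [12]. Our results concern the plain coined walk, with no phase estimation or amplitude amplification.

Several ingredients come from earlier work. Splitting the initial state into a fixed part and a rotating part is the mechanism of controlled and interpolated walks [9, 12–14]. Electrical flows were brought into quantum walk search by Belovs [15], and flows with extra local constraints appear in [16, 17]. Zhan analysed the loopless search on distance-regular graphs through the vertex-deleted graph [18]. Our use of Foster's theorem resembles that of Nachmias and Peres for spanning trees [19]. The step that replaces arc-transitivity is new to our knowledge: the search is governed by a flow forced to leave the target equally along all its edges, and Foster's theorem shows that this constraint costs only a constant factor.

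Section 2 fixes the model. Section 3 analyses the evolution on an arbitrary graph. Section 4 applies the analysis to walk-regular graphs, lattices and irregular graphs. Section 5 concludes.

## 2. Background

Let $G=(V,\mathcal A)$ be a connected simple graph with $N\ge3$ vertices, $m$ edges and degrees $d_v$. Vertex $v$ carries a loop of weight $\ell_v\ge0$, where weight zero means no loop. Put $\mu_v=d_v+\ell_v$. The state space has a basis vector $|v,u\rangle$ for each arc (ordered pair of neighbours) and $|v,v\rangle$ for each loop. The coin state of [1, 5] is

$$|D_v\rangle=\frac1{\sqrt{\mu_v}}\Big(\sum_{u\sim v}|v,u\rangle+\sqrt{\ell_v}\,|v,v\rangle\Big).\tag{1}$$

Let $I_v$ project onto the states at $v$, and let $w$ be the target. The coin is $2|D_v\rangle\langle D_v|-I_v$ at $v\ne w$, and the negative of this operator at $w$. The shift is $S|v,u\rangle=|u,v\rangle$. One step is therefore

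$$U=S(I-2B),\qquad B=|D_w\rangle\langle D_w|+\sum_{v\ne w}\big(I_v-|D_v\rangle\langle D_v|\big),\tag{2}$$

where $B$ is an orthogonal projector. The initial state $\psi_0$ is the normalisation of $\sum_v\sqrt{\mu_v}|D_v\rangle$. On a regular graph with equal weights it is the usual uniform state. We write $\psi_t=U^t\psi_0$, and the success rate is $p(t)=\|I_w\psi_t\|^2$. All vectors below are real. We abbreviate

$$d=d_w,\qquad \ell=\ell_w>0,\qquad M=\sum_{v\ne w}\mu_v,\qquad W=M+d .$$

We also need the classical random walk on the same weighted graph. Let $\Delta$ be the Laplacian of $G$, and let $\mathcal E_G(f)=f^T\Delta f$. The relaxation time $t_{\rm rel}\ge1/2$ is the least constant such that, for all $f$,

$$\min_b\sum_v\mu_v(f(v)-b)^2\le t_{\rm rel}\,\mathcal E_G(f).\tag{3}$$

Let $\Delta_w$ be $\Delta$ with row and column $w$ removed, and put $\pi(v)=\mu_v/M$ for $v\neq w$. The expected times to hit $w$ form the vector $\Delta_w^{-1}\mu$. Hence the hitting time from $\pi$ is

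$$HT=MR,\qquad R=\pi^T\Delta_w^{-1}\pi.\tag{4}$$

The entries of $\Delta_w^{-1}$ are nonnegative. So weights $\ell_v\le\kappa d_v$ with $\kappa\le1$ change the loopless hitting time only by a factor $1+O(\kappa)$.

We use two standard facts on electrical networks [20]. Thomson's principle says that the electrical flow has the least energy among flows with given sources and sinks. Foster's theorem says that the effective resistances of the edges of $G$ sum to $N-1$. All implied constants are absolute, except that those for lattices may depend on the dimension.

## 3. Evolution of the search on an arbitrary graph

We first define the quantity that sets the running time. Let $E$ be the matrix that extends a function on the neighbours of $w$ by zero to $V\setminus\{w\}$. Then

$$\Delta_w=\Delta_{G-w}+EE^T,\qquad \Delta_w\mathbf 1=E\mathbf 1 .$$

Define the $d\times d$ matrix

$$Y=E^T\Delta_w^{-1}E.\tag{5}$$

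It satisfies $0\prec Y\preceq I$ and $Y\mathbf 1=\mathbf 1$. Its diagonal entry $Y_{uu}$ is the effective resistance between $w$ and $u$.

Let $P$ project onto $\mathbf 1^\perp$, and let $\eta=\eta_w=\|PYP\|$. For $d\geq2$ this is the second largest eigenvalue of $Y$. The fixed vectors of $Y$ are exactly the vectors $E^Tf$ with $\Delta_{G-w}f=0$. Hence $\eta<1$ if and only if $G-w$ is connected. We assume $\eta<1$ throughout this section.

The vector $j=E^T\Delta_w^{-1}\pi$ lists the currents on the edges at $w$, and its entries sum to one. Put

$$x_0=j-\mathbf 1/d,\qquad x=(I-Y)^{-1}x_0,\qquad g=\Delta_w^{-1}(\pi+Ex),\qquad R^*=R+x_0^Tx,\qquad T=MR^*,\tag{6}$$

where $I-Y$ is inverted on $\mathbf 1^\perp$.

**Lemma 1.**

(a) $E^Tg=\mathbf 1/d+x$, $\ \Delta_{G-w}\,g=\pi-E\mathbf 1/d$, and $R^*=1/d+\mathcal E_{G-w}(g)$.

(b) $HT\le T\le HT/(1-\eta)$.

(c) Every $f$ on $V\setminus\{w\}$ satisfies $\min_b\sum_{v\ne w}\mu_v(f(v)-b)^2\le \frac{t_{\rm rel}}{1-\eta}\mathcal E_{G-w}(f)$.

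By (a) and Thomson's principle, $R^*$ is the least energy of a unit flow from $w$ to $\pi$ that sends $1/d$ along every edge at $w$.

*Proof.* (a) We have $E^Tg=j+Yx=\mathbf 1/d+x$. Subtracting $EE^Tg$ from $\Delta_wg$ gives the second identity. Therefore $\mathcal E_{G-w}(g)=\pi^Tg-1/d$, and $\pi^Tg=R+j^Tx=R^*$.

(b) The matrix $PE^T\Delta_w^{-1/2}$ has squared norm $\eta$, so

$$\|PE^Tf\|^2\le\eta\,f^T\Delta_wf\quad\text{for all }f.\tag{7}$$

Taking $f=\Delta_w^{-1}\pi$ gives $\|x_0\|^2\le\eta R$. Hence $0\le x_0^Tx\le\eta R/(1-\eta)$.

(c) Add a constant to $f$ so that $E^Tf\perp\mathbf 1$, and set $f(w)=0$. By (7),

$$\mathcal E_G(f)=\mathcal E_{G-w}(f)+\|E^Tf\|^2\le\mathcal E_{G-w}(f)+\eta\,\mathcal E_G(f).$$

Now apply (3). ∎

Let $\sigma$ be the unit vector with amplitude $1/\sqrt W$ on every arc, $\sqrt{\ell_v/W}$ on the loop at $v\ne w$, and $0$ on the loop at $w$. The angle between $\sigma$ and $\psi_0$ has tangent $\sqrt{\ell/W}$. So $\|\psi_0-\sigma\|$ is at most $\sqrt{\ell/W}$, and also at most $\sqrt{2p(0)}$. Define $\alpha,\omega\in(0,\pi/2)$, $H$ and $q$ by

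$$\tan\alpha=\frac d{\sqrt{\ell W}},\qquad H=1+2\sin^2\!\alpha\;\frac MW\,T,\qquad\sin\omega=\frac1{\sqrt H},\qquad q=\frac M{2dT}.\tag{8}$$

**Theorem 1.** Let $\tau=8t_{\rm rel}/(1-\eta)$. There is a random angle $\Omega\in(0,\pi/2]$ such that $X=1/\sin^2\Omega$ has mean $H$, satisfies $X\le H+\tau$, and has relative variance $\varepsilon=\operatorname{Var}(X)/H^2\le\tau/H$. Moreover, the following hold.

(i) For every $n\ge1$,

$$\frac1n\sum_{t=0}^{n-1}\sqrt{p(t)}\ \ge\ \frac{\sin2\alpha}2\Big(1-\frac{\sqrt H}n\Big)-\sqrt{\ell/W}.\tag{9}$$

(ii) There is a unit vector $\xi$, supported on arcs and with $\|I_w\xi\|^2=q$, such that $\psi_t$ lies within distance $\sqrt\varepsilon\,(2+3t\tan\omega)+\sqrt{\ell/W}$ of

$$(1-2\sin^2\!\alpha\,\sin^2\omega t)\,\sigma-\sin2\alpha\,\sin^2\omega t\;|w,w\rangle+\sin\alpha\,\sin2\omega t\;\xi.\tag{10}$$

(iii) With $A(t)=\mathbb E\sin^2(t\Omega)$,

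$$p(t)\le\tfrac12\big(1+\sin^22\alpha\;A(t)^2\big)+4\sqrt{p(0)}.\tag{11}$$

In particular, if $\varepsilon\to0$ and $p(0)\to0$, then uniformly for $t\tan\omega=O(1)$,

$$p(t)=\sin^22\alpha\,\sin^4\omega t+q\sin^2\!\alpha\,\sin^22\omega t+o(1).\tag{12}$$

On the complete graph with fixed $\ell$, this is Wong's formula [5].

*Proof.* Put

$$\varphi=\cos\alpha\,\sigma-\sin\alpha\,|w,w\rangle,\qquad\chi=\sin\alpha\,\sigma+\cos\alpha\,|w,w\rangle .$$

The choice of $\alpha$ makes $\langle D_w|\varphi\rangle=0$. Thus $B\varphi=0$ and $U\varphi=\varphi$, so only $\chi$ moves.

Call $z$ *symmetric* if $Sz=z$. Write its amplitudes as $z_{vu}=z_{uv}$ on arcs and $\sqrt{\ell_v}z_{vv}$ on loops. Its local means are

$$\bar z(v)=\frac1{\mu_v}\Big(\sum_{u\sim v}z_{vu}+\ell_vz_{vv}\Big).$$

The projector $B$ replaces $z_{vu}$ by $z_{vu}-\bar z(v)$ when $v\ne w$, and replaces $z_{wu}$ by $\bar z(w)$; the same rules apply to loops. Let $Q$ be the compression of $B$ to the symmetric subspace. Then $0\preceq Q\preceq I$ and $\langle z|Q|z\rangle=\|Bz\|^2$. Let $\mathcal K=\operatorname{span}\{\sigma,|w,w\rangle\}=\operatorname{span}\{\varphi,\chi\}$.

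*Step 1: a Poincaré inequality.* We claim that every symmetric $z$ satisfies

$$\operatorname{dist}(z,\mathcal K)^2\le\tau\|Bz\|^2.\tag{13}$$

Let $e=\sum_{v\ne w}\|I_vBz\|^2$. On an edge $uv$ of $G-w$,

$$(\bar z(u)-\bar z(v))^2\le2(z_{uv}-\bar z(u))^2+2(z_{vu}-\bar z(v))^2 .$$

Hence $\mathcal E_{G-w}(\bar z)\le2e$. Each arc leaving $w$ has the same amplitude as its reverse. So for every $b$,

$$\operatorname{dist}(z,\mathcal K)^2\le2\sum_{v\ne w}\|I_v(z-b\sqrt W\sigma)\|^2=2e+2\sum_{v\ne w}\mu_v(\bar z(v)-b)^2 .$$

Lemma 1(c) and $t_{\rm rel}\ge1/2$ now give (13). Since $B\chi\ne0$, it also follows that $\ker Q$ is spanned by $\varphi$.

*Step 2: solving $Qy=\chi$.* Let $c=\sin\alpha/\sqrt W$. For $u,v\ne w$, define a symmetric vector $y$ on the existing arcs and loops by

$$y_{uv}=c+cM(g(u)+g(v)),\qquad y_{wu}=c+cM(2g(u)-1/d),\qquad y_{vv}=c+2cMg(v).\tag{14}$$

Choose $y_{ww}$ so that $\bar y(w)=c+cM/d=cW/d$. By Lemma 1(a), for $v\ne w$,

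$$\mu_v\big(\bar y(v)-2cMg(v)\big)=c\mu_v-cM\big(\Delta_{G-w}\,g+E\mathbf 1/d\big)(v)=0 .$$

Also $\sqrt\ell\,\bar y(w)=\cos\alpha$ by (8). Therefore

$$By=\chi+F,\tag{15}$$

where $F$ vanishes on loops, $F_{vu}=cM(g(u)-g(v))$ on the arcs of $G-w$, and $F_{wu}=-F_{uw}=cM/d$.

Since $SF=-F$, equation (15) gives $Qy=\chi$. By Lemma 1(a),

$$\|F\|^2=2c^2M^2R^*=H-1,\qquad\text{so}\qquad\langle\chi|y\rangle=\|By\|^2=H .$$

We add a multiple of $\varphi$ to $y$ to make $y\perp\varphi$. This does not affect (15). The unit vector $\xi=F/\sqrt{H-1}$ has $\|I_w\xi\|^2=1/(2dR^*)=q$.

*Step 3: the random angle.* Let $\sin^2\Omega$ be distributed according to the spectral measure of $Q$ in the state $\chi$. Then $\mathbb EX=\langle\chi|y\rangle=H$ and $\mathbb EX^2=\|y\|^2$. By (13),

$$\varepsilon H^2=\|y-H\chi\|^2=\operatorname{dist}(y,\mathcal K)^2\le\tau H.\tag{16}$$

Let $z$ be a unit eigenvector of $Q$ with eigenvalue $s>0$. Then $z\perp\varphi$ and $\langle\chi|z\rangle^2=\langle By|Bz\rangle^2\le Hs$. Hence $1=\langle\chi|z\rangle^2+\operatorname{dist}(z,\mathcal K)^2\le(H+\tau)s$. This proves $X\le H+\tau$.

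*Step 4: proof of (i).* For symmetric $z$,

$$\tfrac12(U+U^{-1})z=\tfrac12(S+I)(I-2B)z=(I-2Q)z .$$

As $U$ is real orthogonal, it follows that $\langle\chi|U^t|\chi\rangle=\mathbb E\cos2t\Omega$. Using $\sigma=\cos\alpha\,\varphi+\sin\alpha\,\chi$, we obtain

$$\langle w,w|U^t|\sigma\rangle=-\sin2\alpha\;A(t).\tag{17}$$

Now $|\sum_{t<n}\cos2t\Omega|\le1/\sin\Omega=\sqrt X$, and $\mathbb E\sqrt X\le\sqrt H$. So the average of $A(t)$ over $t<n$ is at least $\frac12(1-\sqrt H/n)$. This gives (9).

*Step 5: proof of (ii).* By (15),

$$Uy=y-2\chi+2F,\qquad U(\chi+F)=-\chi+F .$$

Put $a=y/H$ and $r=a-\chi$, so that $\|r\|=\sqrt\varepsilon$. With $\cos2\omega=1-2/H$ and $\sin2\omega=2\sqrt{H-1}/H$, the two identities become

$$Ua=\cos2\omega\;a+\sin2\omega\;\xi+\frac{2r}H,\qquad U\xi=-\sin2\omega\;a+\cos2\omega\;\xi+\frac{\cos2\omega\;r+Ur}{\sqrt{H-1}}.\tag{18}$$

The two remainders have norms at most $\sqrt\varepsilon\tan\omega$ and $2\sqrt\varepsilon\tan\omega$. By induction on $t$,

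$$\|U^ta-\cos2\omega t\;a-\sin2\omega t\;\xi\|\le3t\sqrt\varepsilon\tan\omega .$$

Replacing $a$ by $\chi$ in both places adds at most $2\sqrt\varepsilon$. Substituting into $U^t\sigma=\cos\alpha\,\varphi+\sin\alpha\,U^t\chi$ gives (10).

*Step 6: proof of (iii).* We have $\|\psi_{t+1}-\psi_t\|=\|U\psi_0-\psi_0\|=2\sqrt{p(0)}$. The projector $SI_wS$ selects the arcs entering $w$ and the loop at $w$. Since the coin commutes with $I_w$, we have $\|SI_wS\psi_{t+1}\|^2=p(t)$. Hence $\|SI_wS\psi_t\|^2\ge p(t)-4\sqrt{p(0)}$.

The ranges of $I_w$ and $SI_wS$ share only the basis vector $|w,w\rangle$. Therefore

$$2p(t)-4\sqrt{p(0)}\le1+\langle w,w|\psi_t\rangle^2 .$$

By (17), the last term is at most $\sin^22\alpha\,A(t)^2+2\sqrt{2p(0)}$. This proves (11). ∎

Equation (11) shows that, when $p(0)\to0$, the success rate can approach one only if $\alpha\to\pi/4$, that is, if $\ell_w\sim d_w^2/W$. We therefore call the weights *balanced* if

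$$\frac{d_v^2}{2m}\le\ell_v\le\frac{d_v^2}{2m-d_v}\qquad\text{for all }v .$$

This rule does not depend on the target. On a regular graph its endpoints are the weights $d/N$ of [7] and $d/(N-1)$ of [1]. On complete bipartite graphs it agrees with the weight found in [10]. Let $\rho=\max_vd_v/2m$, and let $t_*$ be the integer nearest to $\frac\pi2\sqrt T$.

**Corollary 1.** For balanced weights, $H=\Theta(T)$ and

$$\frac1n\sum_{t=0}^{n-1}p(t)\ge\frac14-O\Big(\frac{\sqrt T}n+\rho\Big),\qquad 1-p(t_*)=O(\varepsilon+\rho).\tag{19}$$

*Proof.* We have $\rho\le1/2$ and $\ell_v\le2\rho d_v$. Hence $(1-\rho)/(1+2\rho)\le\tan^2\alpha\le1$, $M/W\ge1-\rho$ and $\sqrt{\ell/W}=O(\rho)$. Lemma 1(a) gives $T\ge M/d\ge(1-\rho)/\rho$. It follows that

$$\alpha=\pi/4+O(\rho),\qquad H-1=\Theta(T),\qquad H=(1+O(\rho))T .$$

The first bound follows from (9) and Jensen's inequality. For the second, $\omega t_*=\pi/2+O(\sqrt\rho)$ and $t_*\tan\omega=O(1)$. By (10), $\psi_{t_*}$ lies within $O(\sqrt\varepsilon+\sqrt\rho)$ of $-|w,w\rangle$. Finally, $1-p(t_*)$ is at most the square of this distance. ∎

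## 4. The application to walk-regular graphs, lattices and irregular graphs

Corollary 1 gives a quadratic speedup whenever $\eta$ is bounded away from one. We now show that this is usually the case.

A graph is *walk-regular* if every power of its adjacency matrix has constant diagonal. Then every function of $\Delta$ has constant diagonal. Vertex-transitive graphs and distance-regular graphs are walk-regular. Let $\Gamma$ denote the pseudoinverse of $\Delta$.

**Lemma 2.**

(a) If $G$ is walk-regular of degree $d\ge3$, then every vertex has $\eta_w\le\frac{4d-6}{d^2-2}\le\min\{\frac67,\frac4d\}$.

(b) If $G$ has minimum degree $\delta\ge2$, then $\sum_w\eta_w<4N/\delta$.

*Proof.* Let $1=\gamma_0\ge\gamma_1=\eta\ge\gamma_2\ge\cdots$ be the eigenvalues of $Y$. Then

$$\eta=\operatorname{tr}Y-1-\sum_{i\ge2}\gamma_i.\tag{20}$$

Let $\Delta'=E^T\Delta_wE$, which satisfies $\Delta'\succeq I$. We have $z^TYz=\max_f(2f^TEz-f^T\Delta_wf)$. Restricting $f$ to the neighbours of $w$ shows that $Y\succeq\Delta'^{-1}$.

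(a) Since $\Gamma$ has constant diagonal, $Y_{uu}=2(\Gamma_{ww}-\Gamma_{uw})$. Thus $\operatorname{tr}Y=2(\Delta\Gamma)_{ww}=2-2/N$.

Let $\theta_0\le\theta_1\le\cdots$ be the eigenvalues of $\Delta'$. They are at least $1$ and sum to $d^2$. By Cauchy–Schwarz,

$$\sum_{i\ge2}\gamma_i\ge\sum_{i\ge2}\frac1{\theta_i}\ge\frac{(d-2)^2}{d^2-2}.$$

Substituting into (20) gives the first inequality. The second is elementary.

(b) Write $\Delta'=\Lambda^{1/2}(I-\hat A)\Lambda^{1/2}$ with $\Lambda=\operatorname{diag}(d_u)_{u\sim w}$. The matrix $\hat A$ has nonnegative entries and zero diagonal, and $I-\hat A\succ0$. Hence $\|\hat A\|<1$ and

$$Y\succeq\Lambda^{-1/2}(I+\hat A)\Lambda^{-1/2}.$$

The right side has trace $\sum_{u\sim w}1/d_u$ and norm at most $2/\delta$. By (20),

$$\eta_w\le\operatorname{tr}Y-1-\sum_{u\sim w}\frac1{d_u}+\frac4\delta .$$

Sum over $w$. By Foster's theorem the traces add up to $2N-2$, and the terms $1/d_u$ add up to $N$. The total is therefore at most $4N/\delta-2$. ∎

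**Walk-regular graphs.** Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$ be the eigenvalues of the loopless random walk, and put

$$K_i=\sum_{k\ge2}(1-\lambda_k)^{-i}\qquad(i=1,2).$$

**Theorem 2.** Let $G$ be connected and walk-regular of degree $d\ge3$. Give every loop the same weight $\ell\in[d/N,\,d/(N-1)]$.

(a) We have $HT=(1+O(1/N))K_1$, $\ HT\le T\le7HT$, and $T=HT+O(N)$. If all edges at $w$ have the same effective resistance, then $T=HT$. For every $n\geq 1$,

$$\frac1n\sum_{t=0}^{n-1}p(t)\ge\frac14-O\Big(\frac{\sqrt{HT}}n+\frac1N\Big).\tag{21}$$

(b) $1-p(t_*)=O(K_2/K_1^2)=O(t_{\rm rel}/HT)$.

(c) Along any sequence of such graphs with $N\to\infty$, we have $\max_{t\le t_*}p(t)\to1$ if and only if $t_{\rm rel}/HT\to0$.

(d) Suppose instead that the common weight $\ell>0$ is arbitrary. If $N\to\infty$ and $\sup_tp(t)\to1$, then $\ell N/d\to1$.

The only other connected walk-regular graphs with $N\ge3$ are cycles. On a cycle $G-w$ is connected and $x_0=0$ by reflection, so $T=HT$ and (21) follows from (19). Thus **(21) holds on every connected vertex-transitive graph with $N\ge3$**. The condition in (c) is the one under which the classical hitting time is known to be nearly exponentially distributed [21].

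*Proof.* Let $\beta=N/(N-1)$, and let $e_v$ be the indicator vector of $v$. Walk-regularity gives

$$\Gamma_{vv}=\frac{K_1}{Nd},\qquad\|\Gamma e_v\|^2=\frac{K_2}{Nd^2}.$$

We also have $\rho=1/N$ and $(N-1)/2\le K_1\le2K_2$.

(a) Since $\pi$ is uniform, $(\Delta_w^{-1}\pi)(v)=\beta(\Gamma_{ww}-\Gamma_{vw})$. It follows that

$$R=\beta^2\Gamma_{ww},\qquad HT=\beta(1+\ell/d)K_1,\qquad j_u=\beta Y_{uu}/2 .$$

In particular, equal resistances give $x_0=0$ and $T=HT$.

In general, $x_0$ is $\beta/2$ times the centred diagonal of $PYP=Y-\mathbf 1\mathbf 1^T/d$. This matrix is positive semidefinite, with norm $\eta$ and trace below $1$. So $\|x_0\|^2\le\eta$. By Lemma 2(a),

$$\|x_0\|^2=O(1/d),\qquad\|x\|^2=O(1/d).\tag{22}$$

Hence $T-HT=Mx_0^Tx=O(N)$. Lemma 1(b) gives $T\le7HT$, and (19) gives (21).

(b) We prove that, for an absolute constant $c_1>0$,

$$c_1\sqrt{K_2}-O(\sqrt{K_1})\le H\sqrt\varepsilon\le O(\sqrt{K_2}).\tag{23}$$

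Extend $g$, $\pi$ and $Ex$ by zero at $w$, and let $\tilde g$ be $g$ minus its mean over $V$. From $\Delta g=\pi-e_w+Ex$ and $x\perp\mathbf 1$,

$$\tilde g=-\beta\,\Gamma e_w+\sum_{u\sim w}x_u\Gamma(e_u-e_w).$$

Since $\Gamma^2$ has constant diagonal,

$$\sum_{u\sim w}\|\Gamma(e_u-e_w)\|^2=2(\Delta\Gamma^2)_{ww}=2\Gamma_{ww}.$$

Cauchy–Schwarz and (22) then give

$$d\sqrt N\,\|\tilde g\|=\beta\sqrt{K_2}+O(\sqrt{K_1}).\tag{24}$$

For $f$ on $V$, let $Jf$ have amplitude $f(u)+f(v)$ on each arc $(u,v)$, amplitude $2\sqrt\ell f(v)$ on each loop $v\ne w$, and amplitude $0$ on the loop at $w$. Then $J\mathbf 1=2\sqrt W\sigma$ and

$$4d\|f\|^2-2\mathcal E_G(f)\le\|Jf\|^2\le4(d+\ell)\|f\|^2.\tag{25}$$

Let $\hat x$ have amplitude $x_u$ on $(w,u)$ and $(u,w)$, and $0$ elsewhere. By (14) and Lemma 1(a), $y=cM(Jg+\hat x)$ modulo $\mathcal K$. So (16) reads

$$H\sqrt\varepsilon=cM\min_b\|J(\tilde g-b\mathbf 1)+\hat x\|.$$

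Here $cM=\Theta(\sqrt{Nd})$ and $\|\tilde g-b\mathbf 1\|\ge\|\tilde g\|$. Both $\|\hat x\|^2=2\|x\|^2$ and $\mathcal E_G(g)=R^*+\|x\|^2$ are $O(K_1/(Nd))$. Now (24) and (25) give (23), with $b=0$ for the upper bound.

Since $H=\Theta(K_1)$, we obtain $\varepsilon=O(K_2/K_1^2)$. Cauchy–Schwarz gives $1/N\le K_2/K_1^2$, so (19) yields the first bound in (b). The second follows from $K_2\le K_1/(1-\lambda_2)$ and $t_{\rm rel}=(1+\ell/d)/(1-\lambda_2)$.

(c) Sufficiency is part (b). Conversely, suppose that $p(t)\to1$ for some times $t\le t_*$. Since $p(0)=1/N$, (11) gives $\mathbb E\cos^2(t\Omega)\to0$.

Fix $s>0$. If $X\ge(1+s)H$, convexity of $\arcsin$ gives $\Omega\le\omega/\sqrt{1+s}$. Then $t\Omega\le(\pi/2+o(1))/\sqrt{1+s}$, so $\cos^2(t\Omega)$ is bounded away from zero. Therefore $\Pr[X\ge(1+s)H]\to0$.

The variable $X/H$ has mean one. It is also uniformly bounded, because $X\le H+\tau$ and $\tau\le56\,t_{\rm rel}\le56\,HT$. Hence

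$$\mathbb E|X/H-1|=2\,\mathbb E(X/H-1)_+\to0,$$

and so $\varepsilon\to0$. By (23), $K_2/K_1^2\to0$. Since $K_2\ge(1-\lambda_2)^{-2}$, we conclude that $t_{\rm rel}/HT\to0$.

(d) For any common weight, $p(0)=1/N$. Thus (11) forces $\tan\alpha\to1$. With $s=\ell N/d$ we have $\cot^2\alpha=s+(N-1)s^2/N^2$, which tends to $1$ only if $s\to1$. ∎

Rapoza and Wong asked for a proof that, on vertex-transitive graphs, only the weight at the target matters when the other weights are small compared with $d$ [11]. We prove this when $t_{\rm rel}=o(HT)$, which includes the complete graph. We also show that the speedup survives in all cases.

**Corollary 2.** Let $G$ be as in Theorem 2, with $N\to\infty$ and $\ell_w=d/N$. Let the other weights be arbitrary numbers in $[0,\kappa d]$, where $\kappa\to0$. Then (21) holds with an additional error $o(1)$. If $t_{\rm rel}=o(HT)$, then for $t=O(\sqrt{HT})$ the success rate differs by $o(1)$ from its value for equal weights $d/N$.

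*Proof.* We may assume $\kappa\ge1/N$. Compared with equal weights, $M$, $W$, $t_{\rm rel}$ and every entry of $\pi$ change by factors $1+O(\kappa)$, while $Y$ is unchanged. Since $\Delta_w^{-1}$ is entrywise nonnegative, $R$ and every entry of $j$ also change by such factors.

From $\|Y\|=1$ we get $\|x_0\|^2\le\|j\|^2\le R$. As $\eta\le6/7$, the term $x_0^T(I-Y)^{-1}x_0$ changes by $O(\kappa R)$. So $T$ and all the parameters in (8) change by factors $1+O(\kappa)$. Now apply (9) and (12). ∎

The initial state in [11] is uniform over the vertices. It lies within $O(\kappa)$ of $\psi_0$, so the corollary applies to it too.

**Lattices.** Consider the periodic $D$-dimensional lattice of side $L\ge3$, with $N=L^D$. All edges at a vertex are equivalent, so $T=HT$. For integer vectors $k\in(-L/2,L/2]^D$,

$$1-\lambda_k=\frac2D\sum_{i=1}^D\sin^2\frac{\pi k_i}L=\Theta(|k|^2/L^2),\qquad\text{so}\qquad K_2=O\Big(L^4\sum_{k\ne0}|k|^{-4}\Big).$$

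For $D=2$ we have $(1-\lambda_k)^{-1}=L^2/(\pi^2|k|^2)+O(1)$. Summing gives $K_1=\pi^{-1}N\ln N+O(N)$.

For $D\ge3$, the Riemann sum $K_1/N$ converges to

$$I_D=\int_{[0,1]^D}\Big(1-\frac1D\sum_i\cos2\pi\theta_i\Big)^{-1}d\theta,$$

and $I_3=1.516\ldots$ is Watson's integral [22]. Theorem 2 now gives the following, for both weights $2D/N$ and $2D/(N-1)$.

| Dimension | Steps $t_*$ | Failure probability $1-p(t_*)$ |
|---|---|---|
| $2$ | $\frac12\sqrt{\pi N\ln N}\,(1+O(1/\log N))$ | $O(1/\log^2N)$ |
| $3$ | $(\frac\pi2+o(1))\sqrt{I_3N}$ | $O(N^{-2/3})$ |
| $4$ | $(\frac\pi2+o(1))\sqrt{I_4N}$ | $O(\log N/N)$ |
| $D\ge5$ | $(\frac\pi2+o(1))\sqrt{I_DN}$ | $O(1/N)$ |

This proves that the success rates observed in [1, 6] tend to one. It also corrects the estimate of $O(\sqrt N)$ steps given in [1] for two dimensions. By (12), $p(t)=o(1)$ there whenever $t=o(\sqrt{N\log N})$, in line with the simulations of [6]. Li has shown that every local search algorithm needs $\Omega(\sqrt{N\log N})$ steps on this lattice [23], so the order of $t_*$ is optimal.

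Theorem 2 also covers the periodic $L_1\times L_2$ lattice with $L_1>L_2\ge3$, which is not arc-transitive. Here $1-\lambda_k=\Theta(k_1^2/L_1^2+k_2^2/L_2^2)$. In $K_1$, the terms with $k_2=0$ sum to $\Theta(L_1^2)$, and those with a fixed $k_2\ne0$ sum to $\Theta(N/|k_2|)$. Hence

$$t_{\rm rel}=\Theta(L_1^2),\qquad HT=\Theta(L_1^2+N\log L_2).$$

The success rate therefore tends to one by time $t_*$ exactly when $L_1=o(L_2\log L_2)$.

**Irregular graphs.** With the degree-centrality weights of [1], we have $\tan^2\alpha=(1+O(1/N))\,d_w/\bar d$, where $\bar d$ is the average degree. By (11), if $p(0)\to0$, the success rate can tend to one only for targets with $d_w\sim\bar d$. Balanced weights remove this obstruction.

**Theorem 3.** Let $G$ be any connected graph of minimum degree $\delta\ge2$, with balanced weights. Then $\rho<1/\delta$. For all targets outside a set of fewer than $8N/\delta$ vertices, we have $T\le2HT$ and

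$$\frac1n\sum_{t=0}^{n-1}p(t)\ge\frac14-O\Big(\frac{\sqrt{HT}}n+\rho\Big),\qquad1-p(t_*)=O\Big(\frac{t_{\rm rel}}{HT}+\rho\Big).$$

On the other hand, for each $\delta\geq2$ there are arbitrarily large graphs of minimum degree $\delta$ in which at least $N/(3\delta)$ targets have $p(t)=O(\delta/N)$ for all $t$ and all weights $\ell_v\le d_v$.

*Proof.* We have $\rho\le(N-1)/(N\delta)$. By Lemma 2(b), fewer than $8N/\delta$ vertices have $\eta_w>1/2$. For the others, apply Lemma 1(b), Corollary 1 and $\varepsilon\le\tau/H$.

For the second statement, start with a connected graph on $k\delta$ vertices with minimum degree at least $\delta$. Attach $k$ gadgets. Each consists of a new clique $K_\delta$ and a new vertex, which is joined to the whole clique and to $\delta$ old vertices. Then $N=k(2\delta+1)$, so $k\ge N/(3\delta)$.

Let $w$ be the joining vertex of a gadget. Form $\psi'$ from $\psi_0$ by deleting the amplitude on the loop at $w$ and reversing the sign on every arc and loop that meets its clique. Then $S\psi'=\psi'$ and $B\psi'=0$, so $\psi'$ is a stationary state of the kind studied in [24]. Both $\|\psi_0-\psi'\|^2$ and $\|I_w\psi'\|^2$ are $O(\delta/N)$. Hence $p(t)=O(\delta/N)$ for all $t$. ∎

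The time $t_*$ is the same for all targets on a vertex-transitive or distance-regular graph. On other graphs it may depend on the target. The averaged bounds do not have this drawback: it suffices to know an upper bound on $HT$ and to measure at a uniformly random time.

## 5. Conclusions

The search with adjustable self-loops is controlled by three quantities. The weight at the target fixes the angle $\alpha$. The energy of a flow that leaves the target equally along its edges fixes the running time. The relative variance $\varepsilon$ measures how far the evolution is from a single rotation.

With these we have proved the conjectured quadratic speedup on every vertex-transitive graph. We have also characterised when the success rate tends to one by the predicted time, obtained running times and error bounds on lattices, and extended the choice of weight to irregular graphs.

Some questions remain open. When $t_{\rm rel}$ is comparable with $HT$, we do not determine the best weight or the best success rate, and we do not claim that $1/4$ is sharp. On the cycle, simulations indicate that $d/N$ is not exactly optimal [7]. We have also treated only a single target.
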